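# Transitive closure without filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kikot, Shapirovsky and Zolin proved that if a modal logic admits definable filtration, then its extension by the transitive closure modality has the finite model property. We prove this under a strictly weaker hypothesis, *tameness*. Tameness is necessary and sufficient if the conclusion is required for all linear fixpoint extensions. The central result is that tameness is preserved by fusions of logics whose frames allow points to be duplicated. For example, common knowledge logic and PDL over any consistent extensions of GL are Kripke complete, or have the finite model property, exactly when the components do. We also refute the conjecture that K.2 with transitive closure is Kripke complete.

## 1. Previous results

Logics are normal and have a finite set $\Sigma$ of modalities. The logic $L^\boxplus$ extends a unimodal logic $L$ by Segerberg's axioms
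$$\boxplus p\to\Box p,\qquad \boxplus p\to\Box\boxplus p,\qquad \boxplus(p\to\Box p)\to(\Box p\to\boxplus p).$$

A logic $L$ *admits definable filtration* (ADF) if, for every finite subformula-closed $\Gamma$, every model of $L$ has a $\Gamma$-filtration that is a finite model of $L$ and whose equivalence classes are definable.

The best general result known to me is that of Kikot, Shapirovsky and Zolin [KSZ]. If $L$ has ADF, then $L^\boxplus$ and the iterated PDL-like extensions of $L$ have ADF, and hence the finite model property (FMP). They ask whether the hypothesis can be weakened, and whether completeness can be obtained without the FMP.

Later work has kept a filtration hypothesis.

- Rooduijn and Venema [RV] treat the continuous $\mu$-calculus over canonical logics that admit strict filtration. We do not consider their non-linear fixpoints.
- Rogozin and Shapirovsky [RS] add converse. They also state that arbitrary fusions preserve ADF. That statement needs an extra hypothesis; see §7.2.

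Outside the filtration method, there are results for deterministic PDL [BHP] and for flat fixpoints over axioms of rank one [SV]. The classical fusion theorems [KW, FS] do not cover iteration of programs that mix the components.

## 2. Definitions and results

### Dynamic extensions

Programs are built from $\Sigma$ and tests $\varphi?$ by $\cup$, $;$ and $^+$. Let $\Pi\supseteq\Sigma$ be a set of programs closed under subprograms, including those inside tests.

The calculus $L_\Pi$ has a normal modality for each $\alpha\in\Pi$. Its axioms are all instances of theorems of $L$, of the usual axioms for union, composition and tests, and of Segerberg's axioms for each $\alpha^+\in\Pi$. It is interpreted on $L$-frames, with programs read in the standard way.

The logic $L^\boxplus$, the iterated extensions of [KSZ], and common knowledge logics all have this form. When $\Pi$ contains all programs we write $\mathrm{PDL}+L$. The fusion of $L_1$ and $L_2$ is $L_1*L_2$.

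### Tameness

Algebras are nontrivial modal algebras. In any algebra put $\Diamond_\varepsilon x=x$, $\Diamond_u0=0$, and $\Diamond_ux=1$ for $x\ne0$. On a frame these are the diamonds of the identity and of the universal relation.

A *system* over an algebra $A$ is a map $f:A^Q\to A^Q$, with $Q$ finite, given by
$$f(z)_q=b_q\vee\bigvee_{a\in\Sigma\cup\{\varepsilon,u\},\ q'\in Q}\bigl(c_{qaq'}\wedge\Diamond_a z_{q'}\bigr),$$
with coefficients $b_q,c_{qaq'}\in A$. A *solution* is a tuple $z$ with $z\ge f(z)$. Solutions are closed under finite meets. The least solution $\mu f$, if it exists, is a fixed point of $f$.

Over the powerset algebra $\mathcal P(F)$ of a frame, a *step* goes from $(x,q)$ to $(y,q')$ if $x\in c_{qaq'}$ and $xR_ay$ for some $a$. A pair $(x,q)$ is *accepting* if $x\in b_q$. Then $x\in(\mu f)_q$ if and only if some path of steps leads from $(x,q)$ to an accepting pair.

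For finite $S\subseteq A$, let $B(S)$ be the Boolean subalgebra generated by all $s$ and $\Diamond_as$ with $s\in S$, $a\in\Sigma$. A *realization* of $S$ in $F$ is a Boolean embedding $e:B(S)\to\mathcal P(F)$ such that $e(\Diamond_as)=\Diamond_ae(s)$ for these $s,a$.

Say that $S$ *covers* $f$ if $\mu f$ exists and $S$ contains its components and the coefficients of $f$. Let $f^e$ result from applying $e$ to the coefficients. Then $e(\mu f)$ solves $f^e$. We say that $e$ *respects* $f$ if $e(\mu f)=\mu f^e$. Only the inclusion $e(\mu f)\le\mu f^e$ ever needs proof.

**Definition.** An $L$-algebra is *tame for $L$* if, whenever a finite set $S$ covers a system $f$, some realization of $S$ in a finite $L$-frame respects $f$. The logic $L$ is *tame* if all its algebras are. Allowing infinite frames defines *weakly tame*.

We may always enlarge $S$, since realizations restrict. We may also treat finitely many systems at once by giving them disjoint unknowns.

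### Twins

**Definition.** $L$ *has twins* if, for every $L$-frame $(W,R)$, every $W'\supseteq W$, and every map $\pi:W'\to W$ fixing $W$ pointwise, there is an $L$-frame $(W',R')$ with
$$R_a(\pi y)\subseteq R'_a(y)\subseteq\pi^{-1}[R_a(\pi y)]\qquad(y\in W',\ a\in\Sigma).\tag{1}$$

The following logics have twins.

- Every logic whose frames are defined by first-order sentences without equality, such as K, T, KB, K4, S4, K5, KD45, S5 and their tense extensions. Take the upper bound in (1), which preserves such sentences.
- Every logic whose frames have no cycles, in particular every extension of GL. Take the lower bound. Then $y$ and $\pi y$ generate isomorphic subframes.
- Every logic of *rank one*, meaning one axiomatized by Boolean combinations of formulas $\Diamond_a\psi$ with $\psi$ propositional. An example is $\mathrm{K.alt}_n$. Take the lower bound, since validity at $y$ depends only on the sets $R'_a(y)$.
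- Grz. Take $R'(y)=R(\pi y)\cup\{y\}$.
- Every fusion of logics with twins. Treat each component separately.

### Results

To state exactness, let $f$ be a system whose coefficients are distinct propositional variables. The calculus $L[f]$ adds the modality $\Diamond_u$ and constants $\gamma_q$ to the language of $L$. Its axioms are the formulas $f(\gamma)_q\to\gamma_q$ and all instances of $L$, of S5 for $u$, and of $\Diamond_ap\to\Diamond_up$. Its rules are modus ponens, necessitation and induction: from $f(\psi)_q\to\psi_q$ for all $q$, infer each $\gamma_q\to\psi_q$. It is interpreted on $L$-frames with $u$ universal and $\gamma=\mu f$.

**Theorem A.**

1. If $L$ is tame, every $L_\Pi$ has the FMP. If $\Pi$ is finite and test-free, $L_\Pi$ is again tame.
2. $L$ is tame if and only if every $L[f]$ has the FMP.

Both statements also hold with "weakly tame" and "Kripke complete".

**Theorem B.**

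1. Every logic with ADF is tame.
2. A unimodal logic containing $\Diamond^mp\to\Diamond p$ for some $m\ge2$ is tame if it has the FMP, and weakly tame if it is Kripke complete.
3. Every logic of rank one is tame.
4. A fusion of finitely many (weakly) tame logics with twins is (weakly) tame.

**Theorem C.** Let $L_1,L_2$ have twins. If both $\mathrm{PDL}+L_i$ have the FMP, then so does $\mathrm{PDL}+(L_1*L_2)$. The same holds for Kripke completeness.

**Corollary D.** Let $L_1,\dots,L_n$ be consistent extensions of K4 with twins, for example arbitrary consistent extensions of GL. For every $\Pi$, the calculus $(L_1*\dots*L_n)_\Pi$ has the FMP if and only if every $L_i$ does. The same holds for Kripke completeness.

As usual, A(1) makes $L^\boxplus$ and $\mathrm{PDL}+L$ decidable when $L$ is tame and finitely axiomatizable.

Theorems A(1) and B(1) recover the FMP, completeness and decidability results of [KSZ]. The improvement is strict in two ways.

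**Tame logics need not admit any filtration.** The logic $\mathrm{GL}*\mathrm{GL}$ is tame by Theorem B. A finite filtration within this logic of a model on $(\omega,>,\varnothing)$ would, after identifying modally equivalent points, map $(\omega,>)$ homomorphically into a finite strict order. This is impossible.

**We obtain completeness where the FMP fails.** Put
$$c_n=\Diamond^n\top\wedge\Box^{n+1}\bot,\qquad d=\Diamond\Box\bot\wedge\Diamond(\Diamond\top\wedge\Box\Diamond\top),$$
and let $L_0=\mathrm{K4}+\{d\to\Diamond c_n:n\ge0\}$. The extra axioms are variable-free, so $L_0$ is canonical and has twins. The formula $d$ holds at a root that sees all of $(\omega,>)$ and one separate reflexive point, and this is an $L_0$-frame. It holds nowhere in a finite $L_0$-frame, because the $c_n$ are pairwise incompatible. By Corollary D, $\mathrm{PDL}+(L_0*L_0)$ is Kripke complete and lacks the FMP.

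We write the proofs for tameness and the FMP. The other versions follow by allowing infinite frames throughout.

## 3. Proof of Theorem A

A *$\Pi$-algebra* has operators $\Diamond_\alpha$, for $\alpha\in\Pi$, such that:

- $\Diamond_{\alpha\cup\beta}x=\Diamond_\alpha x\vee\Diamond_\beta x$ and $\Diamond_{\alpha;\beta}x=\Diamond_\alpha\Diamond_\beta x$;
- $\Diamond_{\varphi?}x=\tau_\varphi\wedge x$ for a designated element $\tau_\varphi$;
- $\Diamond_{\alpha^+}x$ is the least $y$ with $y\ge\Diamond_\alpha x\vee\Diamond_\alpha y$.

The last condition is the well-known algebraic equivalent of normality together with Segerberg's axioms. Leastness follows by applying the induction axiom to $\neg(x\vee y)$. Conversely, the induction axiom follows by taking $y=\Diamond_\alpha x\vee\Diamond_{\alpha^+}(\neg x\wedge\Diamond_\alpha x)$.

**Lemma 1.** Let $\Pi$ be finite, and let $A$ be a $\Pi$-algebra whose $\Sigma$-reduct is tame for $L$. Suppose a finite set $S$ contains the elements $\tau_\varphi$ and covers a system $f$ in the signature $\Pi$. Then $S$ has a realization $e$ in the signature $\Pi$ that respects $f$, on a finite $L$-frame with standard programs and tests $e(\tau_\varphi)$.

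*Proof.* For $s\in S$ and $\alpha\in\Pi$, add unknowns with $v_s\ge s$ and $w_{\alpha,s}\ge\Diamond_\alpha v_s$. Their least values are $s$ and $\Diamond_\alpha s$.

Now *flatten* the system. Replace an occurrence of $\Diamond_\alpha z$, with $\alpha\in\Pi\setminus\Sigma$, by a new unknown $y$, and add the following inequalities, where $y'$ is also new.

| $\alpha$ | New inequalities |
|---|---|
| $\beta\cup\beta'$ | $y\ge\Diamond_\beta z\vee\Diamond_{\beta'}z$ |
| $\beta;\beta'$ | $y\ge\Diamond_\beta y'$ and $y'\ge\Diamond_{\beta'}z$ |
| $\beta^+$ | $y\ge\Diamond_\beta z\vee\Diamond_\beta y$ |
| $\varphi?$ | $y\ge\tau_\varphi\wedge z$ |

For fixed $z$, in any $\Pi$-algebra, these have a least solution, and in it $y=\Diamond_\alpha z$. So the old system has a least solution exactly when the new one does, and the two agree on the old unknowns.

Each replacement passes to proper subprograms, so the process ends with a system in the signature $\Sigma$. Take a realization respecting that system. The same flattening is valid in the frame. Hence the realization respects $f$ and sends each $\Diamond_\alpha s$ to $\Diamond_\alpha e(s)$. ∎

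**Proof of A(1).** Soundness is clear. Let $\varphi$ be $L_\Pi$-consistent. Apply Lemma 1 to the Lindenbaum algebra, restricted to $\Sigma$ and the subprograms of $\varphi$. Use the empty system, and let $S$ consist of the classes of the subformulas of $\varphi$, including those in tests.

Evaluate each variable $p$ of $\varphi$ as $e([p])$. By induction, each subformula $\psi$ has truth set $e([\psi])$. Since $e$ is injective, $\varphi$ is satisfied.

If $\Pi$ is finite and test-free, every $L_\Pi$-algebra is a $\Pi$-algebra whose $\Sigma$-reduct validates $L$. Lemma 1 then says that $L_\Pi$ is tame. ∎

**Diagrams.** Given a finite $S\subseteq A$, take a variable $p_t$ for each atom $t$ of $B(S)$, and write $p_d=\bigvee_{t\le d}p_t$ for $d\in B(S)$. Let $\theta_S$ say that exactly one $p_t$ holds and that $p_{\Diamond_as}\leftrightarrow\Diamond_ap_s$ for all $s\in S$, $a\in\Sigma$.

Under $p_t\mapsto t$, the formula $\theta_S$ has value $1$ in $A$. A model in which $\theta_S$ holds everywhere and each $p_t$ holds somewhere gives a realization of $S$: send $d$ to the truth set of $p_d$.

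**Proof of A(2).** Suppose all the calculi $L[\,\cdot\,]$ have the FMP, and let $S$ cover $f$ in an $L$-algebra $A$. Form $f_0$ by replacing each occurrence $c$ of a coefficient by a fresh variable $v_c$. Consider
$$\Box_u\Bigl(\theta_S\wedge\bigwedge_c(v_c\leftrightarrow p_c)\wedge\bigwedge_q(\gamma_q\leftrightarrow p_{(\mu f)_q})\Bigr)\wedge\bigwedge_t\Diamond_up_t .$$
Under $p_t\mapsto t$, $v_c\mapsto c$ and $\gamma\mapsto\mu f$, this formula and all theorems of $L[f_0]$ have value $1$ in $A$. So the formula is consistent. A finite model of it gives a realization respecting $f$.

Conversely, let $L$ be tame and let $\varphi$ be $L[f]$-consistent. Choose an ultrafilter $U\ni\varphi$ in the Lindenbaum algebra. Let $A$ be the quotient by the filter $\{d:\Box_ud\in U\}$, which is closed under all boxes. In $A$ we have $\varphi\ne0$, and $\Diamond_u$ is the operator defined in §2.

We check that the solution $\gamma$ is least in $A$. If $\psi$ solves $f$ in $A$, then $\chi=\Box_u\bigwedge_q(f(\psi)_q\to\psi_q)$ equals $1$ in $A$. Since $\Diamond_a\neg\chi\to\neg\chi$ is provable for every $a$, we have, provably and componentwise,
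$$f(\psi\vee\neg\chi)\le f(\psi)\vee\neg\chi\le\psi\vee\neg\chi .$$
The induction rule gives $\gamma\le\psi\vee\neg\chi$, so $\gamma\le\psi$ in $A$.

Now realize a finite set that covers $f$ and contains the values of the subformulas of $\varphi$, respecting $f$. This gives a finite model of $\varphi$. ∎

## 4. Sources of tameness

**Proof of B(1).** This is an algebraic form of the argument of [KP, KSZ].

Let $S$ cover $f$. We may assume that $S$ generates $A$, since $\mu f$ remains least in the generated subalgebra. Identify $A$ with the definable sets of its ultrafilter model $M$, in which variables name the elements of $S$.

Take a definable filtration of $M$ that is a model of $L$ and preserves these variables and their diamonds. Then identify modally equivalent points. The result is a finite differentiated model of $L$, so its frame $F$ validates $L$.

The quotient map $\eta:M\to F$ is onto, preserves the relations, and has definable fibres. By the filtration lemma, $e(d)=\eta[d]$ is a realization of $S$, and $\eta^{-1}e(d)=d$.

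For $X\subseteq F$ and $a\in\Sigma\cup\{\varepsilon,u\}$, we have $\eta^{-1}X\in A$ and $\Diamond_a\eta^{-1}X\le\eta^{-1}\Diamond_aX$. Hence $\eta^{-1}(\mu f^e)$ solves $f$ in $A$, and so lies above $\mu f$. Therefore $e(\mu f)\le\mu f^e$. ∎

**Proof of B(2).** Consider a shortest path from a given pair to acceptance, in a frame with $R^m\subseteq R$.

- It uses each transition $(q,u,q')$ at most once.
- It has fewer than $|Q|$ consecutive $\varepsilon$-steps.
- A segment without $u$-steps uses each $R$-transition at most $m-1$ times. Otherwise two uses occupy positions congruent modulo $m-1$ among the $R$-steps of the segment. Since $R^{1+k(m-1)}\subseteq R$, we could then go directly from the source of the first to the target of the second.

So the length is bounded in terms of $m$ and $|Q|$. Hence there is $N$, depending only on these, such that $f^N(0)$ is a solution over every such frame. The axiom is canonical, so every $L$-algebra embeds in the powerset algebra of such a frame. Thus in every $L$-algebra,
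$$\mu f\text{ exists and equals }f^N(0).\tag{2}$$

Add the components of $f^k(0)$, for $k\le N$, to $S$. Every realization of $S$ then preserves these iterates, and so respects $f$.

It remains to find a realization. For each atom $t$, the formula $p_t\wedge\bigwedge_{k<m}\Box^k\theta_S$ has value $t\ne0$, so it is $L$-consistent. It therefore holds at the root of a finite rooted model on an $L$-frame, and $\theta_S$ holds throughout that model. Take the disjoint union over all $t$. ∎

**Lemma 2.** Suppose $\mathrm{PDL}+L$ has the FMP, and $L'\supseteq L$ is a logic in a possibly larger signature. Then the $\Sigma$-reduct $A$ of the Lindenbaum algebra of $\mathrm{PDL}+L'$, if nontrivial, is tame for $L$.

*Proof.* The least solution of $z\ge w\vee\Diamond_\alpha z$ is $w\vee\Diamond_{\alpha^+}w$. By eliminating unknowns one at a time, every system without $u$ has a least solution given by PDL formulas over $\Sigma$ in its coefficients. The same formulas work in $A$ and in frames.

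For a general $f$ and $U\subseteq Q$, obtain $f_U$ by replacing $\Diamond_uz_q$ with $1$ if $q\in U$, and with $0$ otherwise. Put
$$U_0=\varnothing,\qquad U_{k+1}=\{q:(\mu f_{U_k})_q\ne0\}.$$
These sets increase, and by induction each $\mu f_{U_k}$ lies below every solution of $f$. Once they stabilize, $\mu f_{U_k}=\mu f$. The same computation applies in frames, so a realization that respects all the $f_U$ respects $f$.

Enlarge $S$ to cover all the $f_U$. Add to $\theta_S$ the equivalences between each $p_{(\mu f_U)_q}$ and its PDL expression in the coefficients. Call the result $\theta$.

Each formula $p_t\wedge\theta\wedge\Box_{(\bigcup\Sigma)^+}\theta$ has value $t\neq0$ under $p_t\mapsto t$, so it is consistent in $\mathrm{PDL}+L$. Take the disjoint union of finite rooted models of these formulas. ∎

## 5. The fusion theorem

**Theorem 3.** Let $L_1,L_2$ have twins and disjoint signatures $\Sigma_1,\Sigma_2$. If the $\Sigma_i$-reduct of an algebra $A$ is tame for $L_i$, for $i=1,2$, then $A$ is tame for $L_1*L_2$.

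We graft models alternately, as in [KW, FS], and join finite fragments that fulfil eventualities, as in [BHP, EH]. The difficulty is that an eventuality might be passed between the two components forever. Step 2 shows that this can be avoided.

*Proof.* Let $S$ cover $f$, and put $r=\mu f$. Throughout, $\{i,j\}=\{1,2\}$.

**Step 0: removing $\varepsilon$.** Write $f(z)=f'(z)\vee Dz$, where $D$ is the Boolean matrix of the $\varepsilon$-coefficients. Let $D^*$ be its reflexive transitive closure, and put $\tilde f(z)=D^*f'(z)$.

Every solution of $f$ solves $\tilde f$. If $z$ solves $\tilde f$, then $\tilde f(z)$ is a solution of $f$ below $z$. So the two systems have the same least solution, both in $A$ and in frames.

After enlarging $S$, we may therefore assume that
$$f(z)=b\vee f_1(z)\vee f_2(z),$$
where $f_1$ collects the terms with $a\in\Sigma_1\cup\{u\}$ and $f_2$ those with $a\in\Sigma_2$. Put $r^i=f_i(r)$, so that $r=b\vee r^1\vee r^2$. The components of $r^i$ lie in $B=B(S)$. Call the atoms of $B$ *colours*.

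**Step 1: pieces.** The tuple $r$ is the least solution of
$$z\ge b\vee r^j\vee f_i(z).\tag{3}$$
Indeed, $r$ solves (3). If $z$ also does, then $f(z\wedge r)\le z\wedge r$, and so $r\le z$.

For a colour $t$, call $(t,q)$ *live* if $t\le r_q$, *accepting* if $t\le b_q$, and an *$i$-task* if $t\le r^i_q$.

A Boolean embedding $e:B\to\mathcal P(F)$ gives each point $x$ a colour, namely the atom $t$ with $x\in e(t)$. Every colour occurs. We apply the three terms above to $(x,q)$ through the colour of $x$.

An *$i$-piece* is a finite $L_i$-frame with such an embedding, satisfying:

- **(P1)** $e(\Diamond_as)=\Diamond_ae(s)$ for $s\in S$ and $a\in\Sigma_i$.
- **(P2)** From every live pair, a possibly empty $f_i$-path leads to an accepting pair or to a $j$-task.

Any realization of a finite superset of $B$ in the $i$-th reduct that respects (3) restricts to an $i$-piece. So $i$-pieces exist. By (P1), and because every colour occurs, they also satisfy:

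- **(P3)** From every $i$-task, an $f_i$-step leads to a live pair.

**Step 2: every task has a rank.** Define inductively: an $i$-task $(t,q)$ has *rank at most $n$* if some $i$-piece contains a nonempty $f_i$-path that

- starts at $(x,q)$ for some point $x$ of colour $t$, and
- ends at an accepting pair or at a $j$-task of rank less than $n$.

Let $g^i_q$ be the join of the colours $t$ for which $(t,q)$ is an $i$-task with a rank. Then $g^i\le r^i$, and we must prove equality.

Consider the system
$$h(z)=b\vee g^j\vee f_i(z).$$
It has the solution $r$, but it need not have a least solution.

*Claim.* If $t$ is a colour with $t\not\le g^i_q$, then some solution $z$ of $h$ satisfies $t\wedge f_i(z)_q=0$.

Suppose not. Taking $z=r$ shows that $(t,q)$ is an $i$-task. Add an unknown $w$ and consider
$$w\ge t\wedge f_i(z)_q,\qquad z_{q'}\ge h(z)_{q'}\vee\Diamond_uw\quad(q'\in Q).\tag{4}$$
In any solution of (4), $z$ solves $h$. By our supposition $w\ne0$, and hence $z=1$. So (4) does have a least solution, namely $z=1$ and $w=t\wedge f_i(1)_q\ne0$.

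Apply tameness of the $i$-th reduct to (3) and (4) together. We obtain an $i$-piece in which some path for (4) leads from state $w$ to acceptance. Choose a shortest such path, over all starting points. It never returns to state $w$.

Its first step is therefore an $f_i$-step from $(x,q)$, for some $x$ of colour $t$, and its remaining steps are $f_i$-steps. It ends at a pair $(y,q')$ with the colour of $y$ below $b_{q'}\vee g^j_{q'}$. Thus $(t,q)$ has a rank, contrary to $t\not\le g^i_q$. This proves the Claim.

Let $v^i$ be the meet of $r$ and of one solution given by the Claim for each pair $(t,q)$ to which it applies. Then
$$b\vee g^j\vee f_i(v^i)\le v^i,\qquad f_i(v^i)\le g^i .$$
For both values of $i$, it follows that
$$f(v^1\wedge v^2)\le b\vee f_i(v^i)\vee f_j(v^j)\le b\vee f_i(v^i)\vee g^j\le v^i .$$
So $v^1\wedge v^2$ solves $f$, and $r\le v^i$. Therefore $r^i=f_i(r)\le f_i(v^i)\le g^i$, as required.

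**Step 3: networks.** A *network* is a finite disjoint family of pieces with a partial *link* map $\lambda$. This map sends points of $i$-pieces to points of the same colour in $j$-pieces.

For $x$ in an $i$-piece, a *move* from $(x,q)$ is either an $f_i$-step from $(x,q)$ inside that piece or, if $\lambda x$ is defined, an $f_j$-step from $(\lambda x,q)$ inside the piece of $\lambda x$. A pair *succeeds* if a sequence of moves leads from it to an accepting pair. Adding pieces or links preserves success.

A *tree network* is obtained from one piece by repeatedly linking an unlinked point to a point of a fresh piece. An *exit* is a $j$-task $(y,q)$ where $y$ is an unlinked point of an $i$-piece. We need two facts.

(a) *In a tree network, moves lead from every live pair to an accepting pair or to an exit.*

Apply (P2). If the path ends at a $j$-task on a linked point, (P3) gives a move to a live pair in a piece added later. This can happen only finitely often.

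(b) *A tree network can be extended to a tree network in which a given exit succeeds.*

Use induction on the rank of the exit. Link its point to the starting point of a path witnessing that rank, in a fresh copy of the witnessing piece. The path is nonempty, so it can be followed by moves from the exit. It ends at an accepting pair or at an exit of smaller rank, since all points of the fresh piece are unlinked.

Now fix $i$ and a colour $t$. Start with an $i$-piece and a point $o_{i,t}$ of colour $t$. For each $i$-task $(t,q)$, choose by (P3) an $f_i$-step from $(o_{i,t},q)$ to a live pair. Use (a) and (b) to make these finitely many pairs succeed, one after another. This gives a tree network $N_{i,t}$ with the following property:

$(*)$ For every $i$-task $(t,q)$, some $f_i$-step from $(o_{i,t},q)$ leads to a pair that succeeds.

Take the disjoint union of all the $N_{i,t}$. Link every still unlinked point of colour $t$ in an $i$-piece to $o_{j,t}$. By $(*)$, all former exits succeed. By (a), every live pair succeeds.

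**Step 4: the frame.** Let $W$ be the finite set of points of this network. Let $W_i$ be the disjoint union of its $i$-pieces, which is an $L_i$-frame. Define $\pi_i:W\to W_i$ to be the identity on $W_i$ and $\lambda$ on $W_j$. This map preserves colours.

Since $L_i$ has twins, there are relations $R'_a$ on $W$, for $a\in\Sigma_i$, that form an $L_i$-frame and satisfy (1) for $\pi_i$. Together they form an $L_1*L_2$-frame.

Let $e(d)$ be the set of points whose colour is below $d$. By (1), the sets $R'_a(y)$ and $R_a(\pi_iy)$ contain the same colours. So (P1) shows that $e$ realizes $S$.

By the first inclusion in (1), every move is an $f^e$-step; for $u$-steps this is immediate. All live pairs succeed, so $e(r)\le\mu f^e$. ∎

## 6. Consequences

**Proofs of B(4) and Theorem C.** B(4) follows from Theorem 3 by induction, since fusion preserves twins.

For Theorem C, we may assume that $\mathrm{PDL}+(L_1*L_2)$ is consistent. Lemma 2 makes both reducts of its Lindenbaum algebra tame. By Theorem 3, its $(\Sigma_1\cup\Sigma_2)$-reduct is tame for $L_1*L_2$. This is all that the proof of the FMP in A(1) uses. ∎

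**Proof of B(3).** Let $L$ have rank one, and let $S\ni1$ cover $f$ in an $L$-algebra $A$. On $A\times A$ define, for $a\in\Sigma$,
$$\Diamond_{a_1}(x,y)=(\Diamond_ay,0),\qquad\Diamond_{a_2}(x,y)=(0,\Diamond_ax).$$
Let $N_i$ be the logic of the reduct with the operators $\Diamond_{a_i}$. Any composite of two of these operators is zero. So $N_i$ is locally tabular and its frames have no cycles. It therefore has twins. It is also tame, because every finite subset of an $N_i$-algebra generates the powerset algebra of a finite $N_i$-frame. By Theorem 3, $A\times A$ is tame for $N_1*N_2$.

The diagonal embedding $\Delta:A\to A\times A$ carries $\Diamond_a$ to $\Diamond_{a_1\cup a_2}$. If $(z,z')$ solves the transported system, then so does $\Delta(z\wedge z')$. Indeed, monotonicity gives $\Delta f(z\wedge z')\le(z,z')$. Hence the least solution is $\Delta(\mu f)$.

By Lemma 1, $\Delta[S]$ has a realization respecting this system in a finite $N_1*N_2$-frame. Composing with $\Delta$ realizes $S$ and respects $f$, for the relations $R_a=R_{a_1}\cup R_{a_2}$. It remains to check that these relations validate each rank-one axiom $\varphi$ of $L$.

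Put $\ell_i=\bigvee_a\Diamond_{a_i}\top$, and let $\varphi_i$ be $\varphi$ with each $a$ replaced by $a_i$. Then $\ell_i\to\varphi_i$ belongs to $N_i$. Since $\ell_1\wedge\ell_2=0$ in $A\times A$, no point of the frame has successors of both kinds. So $\varphi$ is valid at every point that has a successor.

If some point has no successor, then $\bigwedge_a\neg\Diamond_a1\ne0$ in $A$. As $A$ validates $\varphi$, the axiom must be true when all its diamonds are false. So it is valid at that point too. ∎

**Proof of Corollary D.** Sufficiency follows from B(2), B(4) and A(1).

For necessity, fix $i$. By Makinson's theorem [M], every consistent unimodal logic is validated by the operator $\Diamond x=x$ or by $\Diamond x=0$. Expand the Lindenbaum algebra of $L_i$ by such operators for the other components.

By (2), every system over this algebra has a least solution. By flattening and induction on programs, it therefore interprets all programs and validates $(L_1*\dots*L_n)_\Pi$. So that calculus is conservative over $L_i$. Completeness and the FMP pass to $L_i$ by taking reducts of frames. ∎

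## 7. Limits

### 7.1 Canonicity does not suffice

Problem 1 of [KSZ] asks whether $L^\boxplus$ is complete for every canonical $L$. Their Question 2 conjectures this for $\mathrm{K.2}=\mathrm K+\Diamond\Box p\to\Box\Diamond p$. Both have negative answers.

**Proposition 4.** $\mathrm{K.2}^\boxplus$ is Kripke incomplete.

*Proof.* Write $\Diamond^+$ for the dual of $\boxplus$, and put
$$\theta=(q\to\neg p\wedge\Diamond q\wedge\Diamond^+p)\wedge(\Diamond p\to\Box p),\qquad \varphi=q\wedge\theta\wedge\boxplus\theta .$$

Suppose $\varphi$ holds at the root of a model on a rooted K.2-frame. Choose a $q$-point $x$ with the least distance $n\ge1$ to a $p$-point, and a $q$-successor $x'$ of $x$. There is $y$ with $xR^{n-1}y$ and $y\models\Diamond p$, so $y\models\Box p$. Applying the Church–Rosser property $n-1$ times gives $w$ with $x'R^{n-1}w$ and $yRw$. Then $w\models p$, contradicting the choice of $x$. So $\neg\varphi$ is valid on all frames of the logic.

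Now take $W=\omega\cup\{\infty,o\}$, with the edges $n+1\to n$ and $o\to\infty$, and loops at $0$, $\infty$ and $o$. This is a K.2-frame. Call $P\subseteq W$ *admissible* if $P\cap\omega$ is finite and $\infty\notin P$, or $P\cap\omega$ is cofinite and $\infty\in P$. The admissible sets form a modal algebra.

For admissible $P$, there is a least admissible $Y\supseteq\Diamond P\cup\Diamond Y$. If $P\subseteq\{o\}$, it is $P$. Otherwise $P$ meets $\omega$, and it is $(R^+)^{-1}[P]\cup\{\infty,o\}$.

So we have a $\mathrm{K.2}^\boxplus$-algebra. With $p=\{0\}$ and $q=\{o\}$, we get $\theta=W$ and $\varphi=\{o\}$. Thus $\neg\varphi$ is not derivable. ∎

### 7.2 Twins cannot be omitted

**Proposition 5.** Let $L=\mathrm{KB}+\Diamond p\to\Box p$, and let $\alpha=1\cup2$. Then $L$ has ADF, but $(L*L)_{\{1,2,\alpha,\alpha^+\}}$ is Kripke incomplete and $\mathrm{PDL}+(L*L)$ lacks the FMP.

*Proof.* The logic $L$ is canonical and its rooted frames have at most two points. So it is tabular, and has ADF by [KSZ].

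Let the *ray* be $\omega$, with $R_2$ joining $2k$ and $2k+1$, and $R_1$ joining $2k+1$ and $2k+2$. Take the algebra of finite and cofinite subsets of the disjoint union of three rays.

If $P\ne\varnothing$, any $Y\supseteq\Diamond_\alpha P\cup\Diamond_\alpha Y$ in this algebra contains a ray. It is then cofinite, so it meets all three rays and contains them. Thus $\Diamond_{\alpha^+}=\Diamond_u$ satisfies Segerberg's axioms.

It follows that $\bigwedge_{k=1}^3\Diamond_{\alpha^+}(\Box_1\bot\wedge\psi_k)$ is consistent, where $\psi_k=p_k\wedge\bigwedge_{l\ne k}\neg p_l$. But a connected $L*L$-frame is a graph of degree at most two, ignoring loops. It has at most two points without an $R_1$-successor. So the formula is unsatisfiable.

Next consider the PDL formula asserting $p\wedge\Box_1\bot$ at the root and, at every reachable point,
$$\Diamond_2\top\wedge(\neg p\to\Diamond_1\top)\wedge(p\to\Box_\alpha\neg p)\wedge(\neg p\to\Box_\alpha p).$$
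It holds at $0$ on the ray, with $p$ true at the even numbers. In a finite rooted model, $R_2$ would be a bijection between the $p$-points and the other points. But $R_1$ would inject the other points into the $p$-points while missing the root. This is impossible. ∎

In particular, $L*L$ does not have ADF, so the fusion theorem of [RS] fails as stated in the cited preprint. Its proof infers that a model satisfies $L_1*L_2$ because its reducts satisfy $L_1$ and $L_2$. This overlooks substitution instances that mix the two languages.

### 7.3 Filtration of frames does not suffice

The second version of the theorem in [KSZ] assumes that $L$ is canonical and that its *frames* admit definable filtration. This means that models on $L$-frames have definable filtrations on $L$-frames. Their Problem 2 asks whether completeness can replace canonicity. For polymodal logics it cannot.

**Proposition 6.** There is a trimodal logic with the FMP whose frames admit definable filtration, but whose extension by one transitive closure modality is Kripke incomplete.

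*Proof.* Start with $(\mathrm K*\mathrm K)_{\{a,s,s^+\}}$, which is tame. For $c\in\{a,s\}$, let $d_c(x)$ be the $R_c$-distance from $x$ to a point without $R_c$-successors. The variable-free formula $\delta^c_n=\bigvee_{k\le n}\Diamond_c^k\Box_c\bot$ expresses $d_c\le n$.

Let $L_k$ add the axioms $\Box_s\bot\vee\Diamond_{s^+}\Box_s\bot$ and $\delta^s_n\to\delta^a_n$ for $n\le k$. Put $L=\bigcup_kL_k$. Its frames are the standard frames with $d_a\le d_s<\infty$ everywhere.

*The FMP.* Each $L_k$ has the FMP, since realizations preserve any finite set of variable-free axioms once their subformulas are included in $S$. Let $\varphi$ be $L$-consistent and of modal depth $k$, and satisfy it in a finite $L_k$-frame.

Take copies $0,\dots,k$ of this model. Keep the $s$-edges inside each copy, and let the $a$-edges run from each copy to the next. Then $\varphi$ holds in copy $0$. The value of $d_s$ is unchanged, and the new $d_a$ is at most $\min(d_a,k)\le d_s$. So this is an $L$-frame.

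*Filtration.* Given a model on an $L$-frame, enlarge $\Gamma$ to a finite subformula-closed set containing $\Box_a\bot$ and $\Box_s\bot$, and containing $\Box_s\psi$ and $\Box_s\Box_{s^+}\psi$ whenever it contains $\Box_{s^+}\psi$. Put $N=2^{|\Gamma|}$ and factor the model through $\Gamma\cup\{\delta^s_n:n\le N\}$.

Use the minimal filtered relation for $s$, its transitive closure for $s^+$, and the maximal $\Gamma$-filtered relation for $a$. This is a $\Gamma$-filtration, and neither distance increases.

The new $a$-relation depends only on $\Gamma$-types, so the new $d_a$ is at most $\min(d_a,N)$. The function $\min(d_s,N)$ is constant on classes, vanishes at the new $s$-dead ends, and falls by at most one along each new $s$-edge. So the new $d_s$ is at least $\min(d_s,N)$. The filtered frame is therefore an $L$-frame.

*Incompleteness.* Add the modality $a^+$. The formula $\Box_a\bot\vee\Diamond_{a^+}\Box_a\bot$ is valid on all $L$-frames. A derivation of it would use only the axioms of some $L_k$ and Segerberg's axioms. But it fails on the $L_k$-frame $\{0,\dots,k+1\}$ with $s$-edges $n+1\to n$ and a single $a$-edge, a loop at $k+1$. ∎

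## References

- **[BHP]** M. Ben-Ari, J. Halpern, A. Pnueli, Deterministic propositional dynamic logic: finite models, complexity, and completeness, *J. Comput. System Sci.* 25 (1982).
- **[EH]** E. A. Emerson, J. Halpern, Decision procedures and expressiveness in the temporal logic of branching time, *J. Comput. System Sci.* 30 (1985).
- **[FS]** K. Fine, G. Schurz, Transfer theorems for multimodal logics, in *Logic and Reality*, Oxford University Press, 1996.
- **[KP]** D. Kozen, R. Parikh, An elementary proof of the completeness of PDL, *Theoret. Comput. Sci.* 14 (1981).
- **[KSZ]** S. Kikot, I. Shapirovsky, E. Zolin, Completeness of logics with the transitive closure modality and related logics, arXiv:2011.02205. See also their paper in *Advances in Modal Logic* 13 (2020).
- **[KW]** M. Kracht, F. Wolter, Properties of independently axiomatizable bimodal logics, *J. Symbolic Logic* 56 (1991).
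- **[M]** D. Makinson, Some embedding theorems for modal logic, *Notre Dame J. Formal Logic* 12 (1971).
- **[RS]** D. Rogozin, I. Shapirovsky, On decidable extensions of Propositional Dynamic Logic with Converse, arXiv:2303.09948.
- **[RV]** J. Rooduijn, Y. Venema, Filtration and canonical completeness for continuous modal $\mu$-calculi, arXiv:2109.08321.
- **[SV]** L. Schröder, Y. Venema, Completeness of flat coalgebraic fixpoint logics, *ACM Trans. Comput. Logic* 19 (2018).
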